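\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gib}{\mathcal{G}}
\newcommand{\His}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

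\title[Gibbs states of probabilistic cellular automata]{Gibbs states of probabilistic cellular automata. Histories and conditioning on the far future}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35; 82C22; 37B15}
\keywords{Probabilistic cellular automaton; space-time Gibbs state; Toom contour; Harnack inequality}

\begin{document}

\begin{abstract}
The space-time histories of a probabilistic cellular automaton with positive transition probabilities are Gibbs states of a finite range Hamiltonian. Goldstein, Kuik, Lebowitz and Maes asked in 1989 whether every Gibbs state of this Hamiltonian is a history, and proved it for periodic states. We show that the answer is negative in every dimension $d\ge3$, even for time-invariant states. It is positive for automata which couple fast: their Gibbs state is unique.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
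A probabilistic cellular automaton (PCA, for short) on $\Z^d$ can be read as a spin system on $\Z^{d+1}$, time being the last coordinate. This point of view was put forward by Domany and Kinzel \cite{DK84}, among others, and developed rigorously in \cite{GKLM89,LMS90}. When the transition probabilities are positive, the law of any two-sided trajectory, which we call a \emph{history}, is a Gibbs state of the spin system. Goldstein, Kuik, Lebowitz and Maes \cite{GKLM89} asked whether, conversely, all the Gibbs states are histories. They proved that this is so for the states which are translation invariant or periodic in space-time. To our knowledge the general question has remained open, and the correspondence is still quoted with an invariance assumption in the recent article \cite{MT}.

Our purpose is to answer this question. The difference between the two notions is that a Gibbs state may obey boundary conditions in the future, whereas a history only depends on its past. One has to decide whether conditioning on an arbitrarily remote future can bias the present updates.

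The first section describes a situation where it cannot. We assume that two copies of the automaton can be coupled locally so that they disagree at a given site at time $t$ with probability $o(t^{-d})$. Proposition \ref{prop:harnack} then provides a Harnack inequality for all remote events, however unlikely. We deduce at Theorem \ref{thm:unique} that the Gibbs state is unique, with no invariance assumption. In the second section we build an automaton, one of whose histories tosses a coin at the origin at each time and sends the outcome to infinity. Proposition \ref{prop:stable} shows that the transmission survives the noise. Our main result, Theorem \ref{thm:main}, follows: for each $d\ge3$ there is a nonempty open set of automata having a Gibbs state which is not a history. For an explicit automaton in this set, the state can be chosen time-invariant and singular with respect to every history.

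Analogues of the theorem of \cite{GKLM89} were obtained for interacting diffusions in \cite{DRZ02}, also for invariant states, and for automata on trees in \cite{KRS}. As far as we know, uniqueness among all the space-time Gibbs states was only available when the spin system is at high temperature, see \cite{LMS90}. The equivalence between temporal and spatial mixing in \cite{Lou04} concerns measures on $\Z^d$ and involves no condition in the future. Our construction rests on Toom's Peierls argument \cite{Too80}, for which we follow ideas of \cite{Gac95,SST}, and on the stacks of Toom planes of G\'acs and Reif \cite{GR88}. Makur, Mossel and Polyanskiy \cite{MMP22} suggested that Toom's mechanism should allow one to broadcast a bit from the apex of an octant. We use this idea with other gates than theirs, and with an octant which is itself subject to the noise.

\section{Automata, their histories and their Gibbs states}

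We define histories and Gibbs states, and identify the finite volume Gibbs distributions as bridges of the automaton. An estimate of the entropy of these bridges leads to the uniqueness result stated at Theorem \ref{thm:unique}.

\subsection*{Framework, definitions and notation}

Fix a finite set $S$ and integers $d,r\ge1$. A \emph{site} is a point $z=(x,t)$ of $\Z^d\times\Z$. All distances refer to the sup norm $\|\cdot\|$. The set of \emph{parents} of $z$ is
$$
N(z):=\{(y,t-1):\|y-x\|\le r\}.
$$
The \emph{cone} $C_m(z)$ consists of $z$ and its ancestors with time larger than $t-m$. It has at most $m(2rm+1)^d$ sites.

The canonical configuration on $\Omega:=S^{\Z^{d+1}}$ is denoted by $\sigma$. The spins in a set $\Lambda$ generate the $\sigma$-field $\FF_\Lambda$, and $\TT:=\bigcap_{\Lambda\text{ finite}}\FF_{\Lambda^c}$ is the tail $\sigma$-field.

A \emph{rule} $p$ assigns a probability measure $p(\cdot\mid\eta)$ on $S$ to each pattern $\eta\in S^{\{-r,\dots,r\}^d}$. It is \emph{positive} if $\kappa:=\min_{a,\eta}p(a\mid\eta)>0$. In this section the rule is positive. We write $p_z(\sigma):=p(\sigma_z\mid\sigma_{N(z)})$.

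\begin{definition}[History]
A probability measure on $\Omega$ is a \emph{history} if for each $t\in\Z$, given all the spins at times less than $t$, the spins $\sigma_z$ at time $t$ are independent with laws $p(\cdot\mid\sigma_{N(z)})$. The set of histories is denoted by $\His(p)$.
\end{definition}

No stationarity is required. The law of the same evolution started at time $0$ from $\xi\in S^{\Z^d}$ is denoted by $P^\xi$, with expectation $E^\xi$.

The spin system of \cite{GKLM89} has the formal Hamiltonian $-\sum_z\log p_z(\sigma)$. For a finite set $\Lambda$, let $\Lambda^+$ consist of $\Lambda$ and of the sites having a parent in $\Lambda$. The Gibbs distribution in $\Lambda$ with boundary condition $\tau\in\Omega$ is
$$
\gamma_\Lambda(\sigma_\Lambda\mid\tau):=\frac1{Z_\Lambda(\tau)}\prod_{z\in\Lambda^+}p_z(\sigma_\Lambda\tau_{\Lambda^c}).
$$

\begin{definition}[Gibbs state]
A probability measure on $\Omega$ is a \emph{Gibbs state} if for each finite $\Lambda$ the conditional law of $\sigma_\Lambda$ given $\FF_{\Lambda^c}$ is $\gamma_\Lambda(\cdot\mid\sigma)$. The set of Gibbs states is denoted by $\Gib(p)$.
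\end{definition}

The question of \cite{GKLM89} is whether $\Gib(p)=\His(p)$.

Call a finite set $V$ of sites with positive times \emph{ancestral} if it contains all the parents with positive time of its elements. The law of $\sigma_V$ under $P^\xi$ is then $\prod_{z\in V}p_z$. The following facts are classical.

\begin{proposition}\label{prop:basic}
\begin{enumerate}[(a)]
\item Let $V\supset\Lambda^+$ be ancestral and let $\xi$ be the configuration of $\tau$ at time $0$. Then $\gamma_\Lambda(\cdot\mid\tau)$ is the law of $\sigma_\Lambda$ under the bridge $P^\xi(\cdot\mid\sigma=\tau\text{ on }V\setminus\Lambda)$.
\item $\His(p)$ is a nonempty subset of $\Gib(p)$.
\item $\Gib(p)$ is weakly closed. If $\mu\in\Gib(p)$ and $h$ is a $\TT$-measurable probability density with respect to $\mu$, then $h\mu\in\Gib(p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The factors $p_z$ with $z\notin\Lambda^+$ do not depend on $\sigma_\Lambda$, which gives (a). Letting $V$ increase, martingale convergence shows that histories are Gibbs states. One obtains a history as a weak limit point of evolutions started at times tending to $-\infty$. Finally, (c) holds because $\gamma_\Lambda$ depends on finitely many spins and $h$ is $\FF_{\Lambda^c}$-measurable for every finite $\Lambda$.
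\end{proof}

\subsection*{Fast coupling}

A \emph{local coupling} of $p$ is a rule $q$ with alphabet $S^2$ such that $q(\cdot,\cdot\mid\eta,\eta')$ has the marginals $p(\cdot\mid\eta)$ and $p(\cdot\mid\eta')$, and is carried by the diagonal when $\eta=\eta'$. Let $\rho(t)$ be the supremum, over all pairs of initial configurations, of the probability that the two components of the $q$-automaton differ at the site $(0,t)$.

\begin{definition}
The rule $p$ \emph{couples fast} if it has a local coupling such that $\liminf_{t\to\infty}t^d\rho(t)=0$.
\end{definition}

In this case we fix $m_0\ge1$ such that
\begin{equation}\label{eq:m0}
(2rm_0+1)^d\rho(m_0)\le1/4.
\end{equation}
A disagreement at $(0,t+m_0)$ requires a disagreement at time $t$ within distance $rm_0$ of the origin. By the Markov property, $\rho$ is nonincreasing and $\rho(t+m_0)\le(2rm_0+1)^d\rho(t)\rho(m_0)\le\rho(t)/4$. Hence, as in \cite{Hol85},
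\begin{equation}\label{eq:rho}
\rho(t)\le Ce^{-ct}.
\end{equation}
Throughout this section, $C$ and $c$ are positive constants which only depend on $p$ and $q$.

\begin{example}\label{ex:coupling}
\begin{enumerate}[(a)]
\item Let $k_y$ be the largest total variation distance between $p(\cdot\mid\eta)$ and $p(\cdot\mid\eta')$ when $\eta$ and $\eta'$ only differ at $y$. If $\sum_yk_y<1$, the maximal coupling satisfies $\rho(t)\le(\sum_yk_y)^t$. Since $\kappa$ may be arbitrarily small, the spin system need not be at high temperature.
\item The rule is \emph{attractive} if $S\subset\Z$ and $p(\cdot\mid\eta)$ is stochastically increasing in $\eta$. The quantile coupling preserves the order, so that $\rho(t)\le E^+\sigma_{(0,t)}-E^-\sigma_{(0,t)}$, where $\pm$ stand for the largest and the smallest configurations.
\end{enumerate}
\end{example}

\subsection*{The entropy of a tilted evolution}

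We denote the relative entropy by $H(\cdot\mid\cdot)$. We use its chain rule, its convexity, its contraction under Markov kernels and the inequality
\begin{equation}\label{eq:entropy}
\int\varphi\,d\pi\le H(\pi\mid\pi_0)+\log\int e^\varphi\,d\pi_0.
\end{equation}

A \emph{tilt} is a strictly positive function $F$ of the spins in a finite set $\supp F$ of sites with positive times. Fix a tilt $F$, a configuration $\xi$ and an ancestral set $V\supset\supp F$. Enumerate $V$ so that time is nondecreasing. Let $\nu$ be the law of $\sigma_V$ under $FP^\xi/E^\xi F$, and let $\nu_z$ be the conditional law under $\nu$ of $\sigma_z$ given the preceding spins. The \emph{cost} of the site $z\in V$ is
$$
c_z:=E_\nu H\big(\nu_z\mid p(\cdot\mid\sigma_{N(z)})\big)\in[0,\log(1/\kappa)].
$$
By the chain rule,
\begin{equation}\label{eq:value}
\log E^\xi F=E_\nu\log F-\sum_{z\in V}c_z.
\end{equation}

Let $\xi'$ differ from $\xi$ at most at the origin. Choose an integer $T\ge0$ and a set $D\subset V$ of sites with times at most $T$. We build a pair $(\sigma,\sigma')$ on $V$, site after site, starting from $(\xi,\xi')$. The spin $\sigma_z$ is drawn from $\nu_z$. Then:
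\begin{itemize}
\item if $z\in D$, the spin $\sigma'_z$ is drawn independently from $p(\cdot\mid\sigma'_{N(z)})$;
\item if $z\notin D$ has time at most $T$, it is drawn from
$$
q(\sigma_z,\cdot\mid\sigma_{N(z)},\sigma'_{N(z)})/p(\sigma_z\mid\sigma_{N(z)});
$$
\item if $z$ has time larger than $T$, we set $\sigma'_z=\sigma_z$.
\end{itemize}
We write $\PP$ and $\EE$ for this construction, under which $\sigma$ has law $\nu$. Let $Y_t$ be the number of disagreements at time $t$. Every disagreement lies in $D\cup\{(0,0)\}$ or at a descendant of this set.

\begin{lemma}\label{lem:compare}
If $F(\sigma')=F(\sigma)$ almost surely, then
$$
\log\frac{E^\xi F}{E^{\xi'}F}+\sum_{z\in D}c_z\le(2r+1)^d\log(1/\kappa)\,\EE Y_T.
$$
\end{lemma}

\begin{proof}
Let $\nu'$ be the law of $\sigma'_V$, and let $\nu'_z$ be the conditional law of $\sigma'_z$ given the preceding spins of both components. By the chain rule and convexity, the entropy of $\nu'$ with respect to the marginal of $P^{\xi'}$ on $V$ is at most
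$$
\sum_{z\in V}\EE H\big(\nu'_z\mid p(\cdot\mid\sigma'_{N(z)})\big).
$$
The terms with $z\in D$ vanish. At the other sites with time at most $T$, the two measures are the images of $\nu_z$ and $p(\cdot\mid\sigma_{N(z)})$ under the same kernel, so the term is at most $c_z$. After time $T$ we have $\nu'_z=\nu_z$, and the term is at most
$$
c_z+\log(1/\kappa)\,\PP(\sigma_{N(z)}\ne\sigma'_{N(z)}).
$$
These probabilities vanish except at time $T+1$, and their sum is at most $(2r+1)^d\EE Y_T$. Now apply \eqref{eq:entropy} to $\varphi=\log F$ and $\pi=\nu'$, and compare with \eqref{eq:value}.
\end{proof}

\subsection*{Harnack inequality. Uniqueness of the Gibbs state}

For $n\ge1$ we put
$$
G(n):=\sup\log\frac{E^\xi F}{E^{\xi'}F}\ge0,
$$
where $\xi,\xi'$ differ at most at the origin and $F$ runs over the tilts whose support is at distance at least $n$ from $(0,0)$. The function $G$ is nonincreasing, and it is bounded by Lemma \ref{lem:compare} with $T=0$. It controls the bias of a single update.

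\begin{lemma}\label{lem:bias}
If $z\in V$ is at distance at least $n\ge1$ from $\supp F$, then
$$
e^{-G(n)}\le\frac{\nu_z(a)}{p(a\mid\sigma_{N(z)})}\le e^{G(n)},\qquad a\in S.
$$
\end{lemma}

\begin{proof}
The ratio equals $\phi(a)/\sum_bp(b\mid\sigma_{N(z)})\phi(b)$, where $\phi(a)$ is the $P^\xi$-expectation of $F$ given the spins preceding $z$ and $\sigma_z=a$. Let $t$ be the time of $z$, and condition further on all the other spins with time at most $t$. Their conditional law does not depend on $a$. Once they are fixed, $F$ is a tilt for the evolution restarted at time $t$, supported at distance at least $n$ from $z$. The Markov property gives $\phi(a)\le e^{G(n)}\phi(b)$ for all $a,b$.
\end{proof}

The next proof combines a coupling with a change of measure, as in \cite{ATW06}, and an iteration modelled on Widman's hole-filling argument \cite{Wid71}.

\begin{proposition}[Harnack inequality]\label{prop:harnack}
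If $p$ couples fast, then $G(n)\le Ce^{-cn}$.
\end{proposition}

\begin{proof}
We first show that $G(n)\to0$. Let $m\ge1$, $K:=m^{d+1}$ and $n>3rKm$. Take $F,\xi,\xi'$ as in the definition of $G(n)$, with $\Delta:=\log(E^\xi F/E^{\xi'}F)\ge0$. Consider the layers
$$
\Lambda_k:=\{(x,t):(k-1)m<t\le km,\ \|x\|\le3rkm\},\qquad1\le k\le K,
$$
choose $V$ containing all of them, and set
$$
u_k:=\Delta+\sum_{z\in\Lambda_1\cup\dots\cup\Lambda_k}c_z,\qquad0\le k\le K.
$$

Fix $1\le k\le K$ and perform the above construction with $T=km$ and $D=\Lambda_1\cup\dots\cup\Lambda_{k-1}$. Up to time $T$, a site of $\Lambda_j$ with $j<k$ and its descendants satisfy
$$
\|x\|\le3rjm+r(k-j+1)m\le(3k-1)rm.
$$
The last bound also holds for the descendants of $(0,0)$. Hence $F(\sigma')=F(\sigma)$, and $C_m(z)\subset\Lambda_k$ for each site $z$ of time $T$ where a disagreement is possible.

Take such a site $z$ and condition on the pair up to time $T-m$. Let $\pi$ be the conditional law of the pair on $C_m(z)$, and let $\pi_0$ be the law which the $q$-automaton would produce there from the same data. At $y\in C_m(z)$, given all the preceding spins, the pair has the density $\nu_y(\sigma_y)/p(\sigma_y\mid\sigma_{N(y)})$ with respect to $q(\cdot,\cdot\mid\sigma_{N(y)},\sigma'_{N(y)})$. The chain rule and convexity give
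$$
\EE H(\pi\mid\pi_0)\le\sum_{y\in C_m(z)}c_y.
$$
Applying \eqref{eq:entropy} to the indicator of a disagreement at $z$, we get
$$
\PP(\sigma_z\ne\sigma'_z)\le\sum_{y\in C_m(z)}c_y+(e-1)\rho(m).
$$
Each $y$ belongs to at most $(2rm+1)^d$ of these cones. Summing over $z$ and using Lemma \ref{lem:compare}, we arrive at
$$
u_{k-1}\le Cm^d(u_k-u_{k-1})+C(Km)^d\rho(m).
$$
Therefore $u_{k-1}\le\theta u_k+C(Km)^d\rho(m)$ with $\theta:=Cm^d/(1+Cm^d)$. We have $\theta^K\le e^{-cm}$, and $u_K\le C(Km)^{d+1}$ since $G$ and the costs are bounded. By iteration,
$$
\Delta=u_0\le Ce^{-cm}(Km)^{d+1}+CK(Km)^d\rho(m).
$$
By \eqref{eq:rho} this tends to $0$ as $m\to\infty$. Thus $G(n)\to0$.

It remains to obtain the exponential rate. Choose $n_0$ such that
$$
\exp\big(G(n_0)\,m_0(2rm_0+1)^d\big)\le2.
$$
For $n\ge n_0$, let $T=km_0$ be the largest multiple of $m_0$ with $2rT+n_0\le n$. Take $F,\xi,\xi'$ as in the definition of $G(n)$ and perform the construction with $D=\emptyset$. Again $F(\sigma')=F(\sigma)$.

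Condition on the pair up to time $jm_0$, where $0\le j<k$. At time $(j+1)m_0$ a disagreement is possible on at most $(2rm_0+1)^dY_{jm_0}$ sites $z$. Their cones $C_{m_0}(z)$ are at distance at least $n_0$ from $\supp F$. Defining $\pi$ and $\pi_0$ on such a cone as before, Lemma \ref{lem:bias} gives $\pi\le2\pi_0$. Each of these disagreements has therefore conditional probability at most $2\rho(m_0)$. By \eqref{eq:m0}, $\EE Y_{(j+1)m_0}\le\EE Y_{jm_0}/2$, and Lemma \ref{lem:compare} yields $G(n)\le C2^{-k}$.
\end{proof}

We write $\|\cdot\|_A$ for the total variation distance between marginals on $A$.

\begin{theorem}\label{thm:unique}
If the positive rule $p$ couples fast, then $\Gib(p)=\His(p)$ consists of a single measure $\mu$. Moreover, for all finite sets $A\subset\Lambda$ and all $\tau\in\Omega$,
\begin{equation}\label{eq:wm}
\|\gamma_\Lambda(\cdot\mid\tau)-\mu\|_A\le C|A|\,e^{-c\dist(A,\Lambda^c)}.
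\end{equation}
\end{theorem}

\begin{proof}
It suffices to prove \eqref{eq:wm} for an arbitrary history $\mu$, since every Gibbs state then equals $\mu$. Let $L:=\dist(A,\Lambda^c)$. We may assume that $L\ge2r$ and that the times of $\Lambda$ are positive. By Proposition \ref{prop:basic}(a), $\gamma_\Lambda(\cdot\mid\tau)$ is the limit as $\lambda\downarrow0$ of the marginals on $\Lambda$ of the laws $\nu$ associated with the tilts $F=\lambda+\1\{\sigma=\tau\text{ on }V\setminus\Lambda\}$.

We couple $\sigma$, of law $\nu$, with $\sigma'$, of law $\mu$ on $V$. Start $\sigma'$ from the marginal of $\mu$ at time $0$. At each successive site $y$, draw $(a,a')$ from $q(\cdot,\cdot\mid\sigma_{N(y)},\sigma'_{N(y)})$, set $\sigma'_y=a'$, and take $\sigma_y$ of law $\nu_y$ and maximally coupled with $a$. By Lemma \ref{lem:bias}, $\sigma_y\ne a$ has probability at most $G(\lceil L/2\rceil)$ when $\dist(y,\Lambda^c)\ge L/2$. This applies throughout $C_m(z)$ for $z\in A$ and $m:=\lfloor L/(2r)\rfloor$. The probability that $\sigma_z\ne\sigma'_z$ is thus at most
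$$
\rho(m)+m(2rm+1)^dG(\lceil L/2\rceil)\le Ce^{-cL}.
$$
We conclude by summing over $z\in A$.
\end{proof}

\begin{corollary}
For a positive attractive rule, \eqref{eq:wm} holds for some $\mu,C,c$ if and only if $\liminf_{t\to\infty}t^d(E^+\sigma_{(0,t)}-E^-\sigma_{(0,t)})=0$.
\end{corollary}

\begin{proof}
The condition is sufficient by Example \ref{ex:coupling}(b). Conversely, let $\Lambda$ be the cube of radius $t-1$ centred at $(0,t)$. By Proposition \ref{prop:basic}(a), the laws of $\sigma_\Lambda$ under $P^+$ and $P^-$ are mixtures of the measures $\gamma_\Lambda(\cdot\mid\tau)$. So \eqref{eq:wm} forces the difference to decay exponentially.
\end{proof}

\section{Gibbs states which are not histories}

This section is devoted to the negative answer, which is stated at Theorem \ref{thm:main}. By Proposition \ref{prop:basic}(c), a history multiplied by a tail density is still a Gibbs state. We shall exhibit a history whose tail $\sigma$-field remembers the coins tossed at the origin. A tail density can then bias these coins, which no history is allowed to do.

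We write the proofs for $d=3$. The case $d>3$ is explained at Remark \ref{rem:dim}.

\subsection*{The automaton}

We take $r=3$ and $S=\{0,1\}^3\times\{-1,1\}$. A spin $\sigma_z=(w^1_z,w^2_z,w^3_z,s_z)$ consists of three \emph{wall bits} and a \emph{signal}. We first describe a noiseless rule $p_0$, which is not positive. Let $e_1,e_2,e_3$ be the canonical basis of $\Z^3$, and put
$$
\ell(x):=x_1+x_2+x_3,\qquad O:=\{x\in\Z^3:x_1,x_2,x_3\ge0\}.
$$

\subsubsection*{The walls}
If $\{j,a,b\}=\{1,2,3\}$, the new value of $w^j$ at $x$ is the majority of its previous values at $x$, $x+e_a$ and $x+e_b$. This is Toom's rule in each plane where $x_j$ is constant. It preserves the \emph{reference walls} $\bar w^j(x):=\1\{x_j\ge0\}$.

\subsubsection*{The signal}
From the previous wall bits, the point $x$ computes
$$
\alpha_i:=w^i(x-e_i)+w^i(x-2e_i),\qquad i=1,2,3.
$$
It is \emph{active} if $w^1(x)=w^2(x)=w^3(x)=1$ and $\alpha\ne0$. The new signal of an inactive point is a fair coin. The new signal of an active point is the majority of the previous signals at the points $y^1,y^2,y^3$ defined by
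\begin{equation}\label{eq:inputs}
y^k_i=x_i-\alpha_i\quad\text{for }i\ne k,\qquad\ell(y^k)=\ell(x)-1.
\end{equation}
These points are within distance $3$ of $x$. They need not be distinct.

With the reference walls, the active points are those of $O\setminus\{0\}$, and $\alpha_i=\min(x_i,2)$ there. The points $y^k$ then belong to $O$, because $y^k_k=x_k-1+\sum_{i\ne k}\min(x_i,2)\ge0$ when $x\ne0$. Thus the coin $b_n:=s_{(0,n)}$ is copied onto the whole \emph{wave}
$$
W_n:=\{(x,n+\ell(x)):x\in O\}.
$$

\begin{definition}
A positive rule $p$ is an \emph{$\e$-perturbation} if, for all $\eta$, the total variation distance between $p(\cdot\mid\eta)$ and $p_0(\cdot\mid\eta)$ is at most $\e$. The \emph{symmetric} $\e$-perturbation is $p_\e:=(1-\e)p_0+\e/16$.
\end{definition}

Such an automaton can be driven by independent uniform variables $U_z$ on $[0,1]$, so that $\sigma_z$ lies in the support of $p_0(\cdot\mid\sigma_{N(z)})$ whenever $U_z>\e$. The sites with $U_z\le\e$ are called \emph{faults}.

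Two sites of $\Z^4$ are adjacent when their distance is $1$. A finite connected set $\Gamma$ is \emph{$K$-dense} if it contains at least $|\Gamma|/K$ faults. A given site lies in at most $80^{2k}$ connected sets of size $k$. Hence
\begin{equation}\label{eq:dense}
\PP(z\text{ lies in a $K$-dense set})\le\sum_{k\ge1}80^{2k}\,2^k\,\e^{k/K},
\end{equation}
which tends to $0$ with $\e$ for each fixed $K$.

\subsection*{A Peierls estimate}

Errors of the walls come in correlated bursts, each of which may disturb the signal at many sites. We need a form of Toom's argument in which a whole burst counts as one source of errors.

\begin{definition}[Explanation graph]
An \emph{explanation graph} is a finite, connected and acyclic directed graph in which each vertex has at most two out-neighbours, its \emph{causes}. A vertex without cause is a \emph{sink}. Each vertex has a position in $\Z^4$, and each sink $B$ has a weight $\omega(B)\ge1$.
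\end{definition}

Connectedness ignores the orientation. Distances and linear forms are evaluated at the positions.

\begin{lemma}\label{lem:toom}
There is an absolute constant $M\ge1$ with the following property. Let $L_1,L_2,L_3$ be linear forms on $\Z^4$ with coefficients in $[-5,5]$ and with sum zero. Consider an explanation graph in which each vertex $u$ other than a sink is of one of two kinds:
\begin{enumerate}[(i)]
\item its causes are within distance $3$ of $u$, and for each $i$ it has a cause $f_i(u)$ with $L_i(f_i(u))\ge L_i(u)+1$;
\item its only cause is a sink $B$ within distance $3+\omega(B)$ of $u$.
\end{enumerate}
Then for any vertices $v',v''$ there are a nonempty set $\mathcal B$ of sinks and a connected set $\Gamma\subset\Z^4$, containing the positions of $v'$, $v''$ and of the elements of $\mathcal B$, such that
$$
|\Gamma|\le M\sum_{B\in\mathcal B}\omega(B).
$$
\end{lemma}

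\begin{proof}
In case (ii) we put $f_i(u):=B$. The \emph{$i$-path} of a vertex is obtained by iterating $f_i$ until a sink is reached. A \emph{fork} is a triple $(a_1,a_2,a_3)$ of causes of one and the same vertex.

We claim that for any triple $(v_1,v_2,v_3)$ of vertices there are a set $\mathcal B$ of $n\ge1$ sinks and a list of forks $a^1,\dots,a^{n-1}$ such that
\begin{equation}\label{eq:match}
\begin{gathered}
\text{for each $i$, the $i$-paths of }v_i,a^1_i,\dots,a^{n-1}_i\\
\text{end at the $n$ distinct elements of }\mathcal B.
\end{gathered}
\end{equation}
We argue by induction on the number of vertices, the case of one vertex being clear. Otherwise choose a vertex $u$ which is not the cause of any vertex. By connectedness it is not a sink. If $v_i=u$, replace $v_i$ by $f_i(u)$, which does not change the end of its $i$-path. Remove $u$, and let $G_1,\dots,G_k$ be those of the resulting components which contain some $v_i$. Each $G_j$ contains the causes of its vertices, and also a cause $c_j$ of $u$. Apply the induction hypothesis in $G_j$ to the triple whose $i$-th entry is $v_i$ if $v_i\in G_j$, and $c_j$ otherwise. This gives $n_j$ sinks and $n_j-1$ forks. For each $i$ we have introduced exactly $k-1$ new starting points $c_j$, and we arrange these into $k-1$ forks. Altogether there are $\sum_jn_j$ sinks and $\sum_jn_j-1$ forks, which proves the claim.

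Exchanging $v'$ and $v''$ if necessary, assume that $L_1(v')\ge L_1(v'')$. Apply the claim to $(v_1,v_2,v_3)=(v',v'',v'')$, so that $\sum_iL_i(v_i)\ge0$. On the union of the $3n$ paths, link the consecutive vertices of each path and the entries of each fork. Consider a component for these links. By \eqref{eq:match}, for each $i$, its number of sinks minus its number of forks is $1$ if it contains $v_i$ and $0$ otherwise. Hence $v_1,v_2,v_3$ lie in the same component. We discard the other components, which preserves \eqref{eq:match}.

Put $\Sigma:=\sum_{B\in\mathcal B}\omega(B)\ge n$, and add the increments of $L_i$ along all the $i$-paths, for $i=1,2,3$. The ends of the paths contribute $0$, since $L_1+L_2+L_3=0$. The forms are $20$-Lipschitz and the entries of a fork are within distance $6$ of each other, so $\sum_iL_i(a_i)\ge-240$ for each fork. The total increment is therefore at most $240\Sigma$.

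On the other hand, each step of the first kind contributes at least $1$. At most three steps of the second kind end at a given $B\in\mathcal B$, and each has length at most $4\omega(B)$. Together they contribute at least $-240\Sigma$. It follows that there are at most $480\Sigma$ steps of the first kind. We obtain $\Gamma$ by joining the positions of linked vertices with shortest lattice paths.
\end{proof}

\subsection*{Stability of the waves}

\begin{proposition}\label{prop:stable}
For each $\delta>0$ there is $\e>0$ such that every $\e$-perturbation has a time-invariant history $\mu$ satisfying
\begin{align}
\mu\big(w^j_{(x,t)}\ne\bar w^j(x)\big)&\le\delta\quad\text{for all }j,x,t,\label{eq:walls}\\
\mu(s_z\ne b_n)&\le\delta\quad\text{for all }n\in\Z,\ z\in W_n.\label{eq:waves}
\end{align}
\end{proposition}

\begin{proof}
Start the automaton at time $0$ from the reference walls and arbitrary signals. It suffices to prove both bounds for this process, for $t,n\ge1$. Indeed, any weak limit point of the Ces\`aro averages of its time shifts is a time-invariant history and inherits them.

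\emph{Step 1. The walls.} A \emph{$j$-error} is a site $(x,t)$ where $w^j\ne\bar w^j(x)$. If it is not a fault, at least two of the sites $(x,t-1)$, $(x+e_a,t-1)$, $(x+e_b,t-1)$ are $j$-errors. We select two of them as its causes. Faults have no cause. A \emph{burst} is a finite set of $j$-errors, for one value of $j$, which contains the causes of its elements and is connected by the cause relation.

A burst $B$ is an explanation graph, with weights $1$. Its vertices other than the faults are of the first kind for the forms
$$
-3x_a-t,\qquad-3x_b-t,\qquad3x_a+3x_b+2t,
$$
because any two of the vectors $0,e_a,e_b$ include one different from $e_a$, one different from $e_b$ and one different from $0$. Apply Lemma \ref{lem:toom} to two sites realizing the diameter of $B$. We get a connected set $\Gamma_B$ and a nonempty set of faults $\Phi_B\subset B\cap\Gamma_B$ such that
\begin{equation}\label{eq:burst}
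\diam B\le|\Gamma_B|\le M|\Phi_B|.
\end{equation}
Every $j$-error belongs to the burst formed by itself and its iterated causes. Joining it to $\Gamma_B$ by a shortest path, we see that it lies in a $2M$-dense set. So \eqref{eq:walls} follows from \eqref{eq:dense}.

\emph{Step 2. The graph of a wrong signal.} Fix $n\ge1$ and let $o:=(0,n)$ be the apex of $W_n$. Call a site of $W_n$ \emph{wrong} if its signal differs from $b_n$. The apex is not wrong. For a wrong site $u=(x,t)$ there are three cases.
\begin{itemize}
\item If $u$ is a fault, it has no cause.
\item If $u$ is not a fault and some parent of $u$ is a $j$-error for some $j$, we select one such error as the only cause of $u$.
\item Otherwise we call $u$ a \emph{voter}. It reads the reference walls, so the site $(y^k,t-1)$ of $W_n$ is wrong for at least two indices $k$. We select two such indices, and the corresponding sites are the causes of $u$.
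\end{itemize}

Let $z$ be wrong. Collect $z$ and all its iterated causes, treating wrong signals and $j$-errors for different $j$ as distinct objects. The wall errors in this finite collection split into connected components, which are bursts. Contract each of these bursts $B$ to a sink, with weight $|\Gamma_B|$ and with a point of $\Phi_B$ as its position. The other sinks are wrong sites which are faults. For such a sink $B$ we take the weight $1$, and let $\Gamma_B=\Phi_B$ consist of the site itself.

We obtain an explanation graph $G$. By \eqref{eq:burst}, its vertices other than sinks and voters are of the second kind. Any site belongs to at most four of the sets $\Phi_B$, since the bursts with the same index $j$ are disjoint.

\emph{Step 3. Subgraphs which avoid a face of the octant.} A \emph{part} of $G$ is a nonempty connected set of vertices which contains the causes of its elements. A part is \emph{thin} if there is an index $j$ such that all its voters satisfy $x_j\ge2$. In this case consider the forms
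$$
L_j:=-3x_j+5\ell(x),\qquad L_i:=-3x_i-\ell(x)\quad\text{for }i\ne j,
$$
whose sum is zero. For a voter and any $i$, one of the two selected indices $k$ differs from $i$. By \eqref{eq:inputs}, moving to this cause decreases $\ell$ by $1$ and $x_i$ by $\min(x_i,2)$. Thus $L_i$ increases by at least $1$, whether $i=j$ or not. The voters of a thin part are therefore of the first kind.

Apply Lemma \ref{lem:toom} to two vertices of a thin part, and add to $\Gamma$ the sets $\Gamma_B$, $B\in\mathcal B$. The resulting set is connected. By \eqref{eq:burst} it has at most $M(M+1)\sum_{B\in\mathcal B}|\Phi_B|$ sites, and it contains at least $\frac14\sum_{B\in\mathcal B}|\Phi_B|$ faults. With $K:=4M(M+1)$ we have shown that
\begin{equation}\label{eq:thin}
\text{any two wrong sites of a thin part lie in a common $K$-dense set.}
\end{equation}
The two sites are allowed to coincide.

\emph{Step 4. Conclusion.} If $G$ is thin, then $z$ lies in a $K$-dense set. Otherwise let $G'$ be a part of minimal size which is not thin. For each $j$ it contains a voter $u_j$ whose $j$-th coordinate is at most $1$. Let $u$ be a vertex of $G'$ which is not the cause of any vertex of $G'$. It is not a sink. Each component of $G'\setminus\{u\}$ is a part containing a cause of $u$, and is thin by minimality. If $u$ were not a voter, there would be a single component, containing $u_1,u_2,u_3$, which is impossible. So $u=(x,n+\ell(x))$ is a voter, and its causes are wrong sites within distance $3$ of it.

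By \eqref{eq:thin}, for each $j$ there is a $K$-dense set $\Gamma_j$ which contains a cause of $u$, and also contains $u_j$ unless $u_j=u$. In both cases $x_j\le|\Gamma_j|+4$. Let $\Gamma$ be the largest of these three sets. The distance from $u$ to $o$ is $\ell(x)\le3|\Gamma|+12$. Hence we can connect $\Gamma$ to $o$ by adding at most $3|\Gamma|+15\le18|\Gamma|$ sites.

We conclude that if $z$ is wrong, then $z$ or $o$ lies in a $19K$-dense set. Now \eqref{eq:waves} follows from \eqref{eq:dense}.
\end{proof}

\begin{remark}\label{rem:dim}
For $d>3$, let $p_0$ act separately in each translate of $\Z^3\times\{0\}$. An $\e$-perturbation may let these translates interact, but a site which is not a fault still obeys $p_0$. The above proof only concerns the sites of one translate and applies unchanged. So does the proof below.
\end{remark}

\subsection*{Conditioning on the far future}

\begin{theorem}\label{thm:main}
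Let $d\ge3$. For all small enough $\e>0$ the following holds.
\begin{enumerate}[(a)]
\item Every $\e$-perturbation $p$ has a Gibbs state which is not a history. In particular, $\Gib(p)\ne\His(p)$ on a nonempty open set of positive rules.
\item For the symmetric rule $p_\e$ there are a time-invariant Gibbs state $\nu^*$ and an event $A$ such that
$$
\nu^*(A)=1\qquad\text{and}\qquad\mu'(A)=0\quad\text{for all }\mu'\in\His(p_\e).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\delta=1/20$, let $\e\le1/4$ be small enough for Proposition \ref{prop:stable}, and let $\mu$ be the history which it provides. Put $g_n:=E_\mu(b_n\mid\TT)$. Every finite set $\Lambda$ misses some $z\in W_0$, so that \eqref{eq:waves} gives
$$
E_\mu\big|E_\mu(b_0\mid\FF_{\Lambda^c})\big|\ge E_\mu(b_0s_z)\ge1-2\delta.
$$
By backward martingale convergence,
\begin{equation}\label{eq:record}
E_\mu|g_0|\ge9/10.
\end{equation}

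Let $I_n$ be the event that the origin is inactive in the update leading to time $n$, and let $X_n:=b_n\1_{I_n}$. The event $I_n$ only depends on the wall bits at time $n-1$. It occurs when the six bits entering $\alpha$ have their reference value. By \eqref{eq:walls},
\begin{equation}\label{eq:inactive}
\mu(I_0^c)\le3/10.
\end{equation}

Let us prove (a). Under any history, on the event $I_0$ the conditional law of $b_0$ given the past is within $\e$ of a fair coin. Hence every history satisfies $|EX_0|\le2\e\le1/2$. Let $\chi=1$ on $\{g_0>0\}$ and $\chi=-1$ elsewhere. By \eqref{eq:record} and \eqref{eq:inactive},
$$
E_\mu(\chi X_0)\ge E_\mu(\chi b_0)-\mu(I_0^c)=E_\mu|g_0|-\mu(I_0^c)\ge3/5.
$$
So one of the two tail events $\{\chi=\pm1\}$, say $B$, has positive probability and satisfies $|E_\mu(X_0\mid B)|\ge3/5$. The measure $\mu(\cdot\mid B)$ is not a history, and it is a Gibbs state by Proposition \ref{prop:basic}.

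We turn to (b). For $a\in\{-1,1\}^\Z$, let $T_a$ multiply each signal $s_{(x,t)}$ by $a_{t-\ell(x)}$. By \eqref{eq:inputs}, whatever the walls are, an active site only reads signals with its own value of $t-\ell(x)$. The majority is an odd function, and the coins and the noise are symmetric. Therefore $T_a$ preserves every factor $p_z$ of the rule $p_\e$, and it maps histories to histories. It also preserves the events in \eqref{eq:walls} and \eqref{eq:waves}. Averaging over independent uniform signs $a_n$, we may assume that the time-invariant history $\mu$ is invariant under each $T_a$. Then $g_n\circ T_a=a_ng_n$, $\mu$-almost surely.

For a finite set $J\subset\Z$ consider the nonnegative tail function
$$
h_J:=\prod_{n\in J}(1+g_n).
$$
Let $n\notin J$, and let $\varphi$ be a bounded function which does not depend on the signals with $t-\ell(x)=n$. Flipping these signals changes the sign of $\varphi h_Jg_n$, so that
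\begin{equation}\label{eq:consistent}
E_\mu(\varphi h_{J\cup\{n\}})=E_\mu(\varphi h_J).
\end{equation}
In particular $E_\mu h_J=1$, and $h_J\mu$ is a Gibbs state. By \eqref{eq:consistent}, these states converge weakly as $J\uparrow\Z$ to a Gibbs state $\nu$. A time shift of $h_J\mu$ amounts to a translation of $J$, so $\nu$ is time-invariant. Since $E_\mu X_0=0$ by symmetry, \eqref{eq:consistent}, \eqref{eq:record} and \eqref{eq:inactive} give
$$
E_\nu X_0=E_\mu(X_0g_0)\ge E_\mu(g_0^2)-\mu(I_0^c)\ge\frac{81}{100}-\frac3{10}>0.
$$

Consider the time-invariant tail event
$$
A:=\Big\{\liminf_{n\to\infty}\frac{X_1+\dots+X_n}n>0\Big\}.
$$
Birkhoff's theorem shows that $\nu(A)>0$. Thus $\nu^*:=\nu(\cdot\mid A)$ is a time-invariant Gibbs state carried by $A$. On the other hand, under any history of $p_\e$ the variables $X_n$ are bounded martingale differences. Their averages tend to $0$ almost surely, and $A$ is a null event.
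\end{proof}

For $d>3$, independent copies of the three-dimensional state $\nu^*$ form a Gibbs state of $p_\e$ which is singular with respect to every history and is invariant in time and in $d-3$ spatial directions. So the periodicity assumption of \cite{GKLM89} cannot be weakened to invariance under a sublattice of corank three. Two cases are not covered by our results. One is that of the dimensions $d=1,2$. The other is that of ergodic automata which do not couple fast, since the automata of Theorem \ref{thm:main} are not ergodic.

\end{document}
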